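# A short proof of the second-solution theorem for mixed local–nonlocal critical problems, and its sharp form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biagi and Vecchi showed that $-\Delta u+\varepsilon(-\Delta)^su=\lambda u^p+u^{2^*-1}$, $0<p<1$, has two positive solutions when $\lambda$ and $\varepsilon$ are small. We give a short proof that uses no regularity theory and works in every bounded open set. Their statement has a bound on $\varepsilon$ independent of $\lambda$, whereas their proof fixes $\lambda$ first. We prove the $\lambda$-dependent statement in all cases, and the uniform statement when $n+4s<6$. We also prove that the uniform statement is false whenever $n+4s\ge6$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a nonempty bounded open set. Let $s,p\in(0,1)$, $\varepsilon\in(0,1]$ and $q=2^*-1=\frac{n+2}{n-2}$. We study weak solutions of

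$$
Lu:=-\Delta u+\varepsilon(-\Delta)^su=f(u):=\lambda u^p+u^q,\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ outside }\Omega, \tag{P}
$$

where $(-\Delta)^su(x)=2\,\mathrm{P.V.}\int (u(x)-u(y))|x-y|^{-n-2s}\,dy$.

### Known results

For $\varepsilon=0$, the existence of two solutions is due to Ambrosetti, Brezis and Cerami [1]. For the mixed operator, Amundsen, Moameni and Temgoua [2] constructed a minimal solution. The main theorem of Biagi and Vecchi [5, Theorem 1.4] states, for smooth $\Omega$:

> **(BV)** There are $\lambda_\star>0$ and $\varepsilon_0\in(0,1)$ such that (P) has a second solution for every $\varepsilon\in(0,\varepsilon_0)$ and every $\lambda\in(0,\lambda_\star)$.

Their key Lemma 5.2 chooses $\varepsilon_0$ after $\lambda$ is fixed, so their argument concerns the version with $\varepsilon_0=\varepsilon_0(\lambda)$. It uses:

- boundary regularity, the Hopf lemma and an "$H^1$ versus $C^1$" theorem;
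- $L^\infty$ and Harnack estimates that are uniform in $\varepsilon$;
- energy expansions for cut-off bubbles;
- a two-case variational argument on a cone.

Bhakta, Biswas and Das [4, Theorem 1.2] extend the version with $\varepsilon_0(\lambda)$ to quasilinear operators. They minimize in a ball and apply the mountain pass theorem, as we do, but still use uniform $L^\infty$ estimates, the strong maximum principle and bubble expansions. They also observe that for $\varepsilon=1$ the energy estimate works when $n+4s<6$. Tripathi [16] treats a Kirchhoff variant under this condition using the Nehari manifold. See [9, 10] for related quasilinear and singular problems.

### Results

**Theorem 1.** *Let $\Omega$ be any nonempty bounded open set. There are $\lambda_*,c_*>0$, depending only on $n,s,p,\Omega$, such that (P) has at least two solutions whenever $0<\lambda<\lambda_*$, $0<\varepsilon\le1$, and one of the following holds:*

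*(a) $\varepsilon\le c_*\lambda^{2/(1-p)}$;*

*(b) $n+4s<6$.*

Part (a) is (BV) with an explicit $\varepsilon_0(\lambda)$, for all $n,s,p$. In particular, one $\varepsilon_0$ serves for all $\lambda$ in any interval $[\lambda_0,\lambda_*)$ with $\lambda_0>0$. Part (b) gives (BV) literally, with no smallness of $\varepsilon$. In the remaining cases the literal statement is false.

**Theorem 2.** *Let $n+4s\ge6$, and let $\Omega$ be smooth, bounded and star-shaped. For each $\varepsilon\in(0,1]$ there is $\lambda_1>0$ such that (P) has exactly one solution for $0<\lambda<\lambda_1$.*

Thus (BV) with $\varepsilon_0$ independent of $\lambda$ holds for all smooth bounded domains **if and only if $n+4s<6$**. The same correction applies to the semilinear case of the uniformity remark following [4, Theorem 1.2].

### What is new

The proof of Theorem 1 is all of Section 2. Two devices replace the machinery listed above.

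1. We build an explicit subsolution into the functional. Every critical point is then positive, with a lower bound independent of $\varepsilon$.
2. We cut the bubble at a *height* lying below that subsolution. The energy estimate then follows from one convexity inequality. It needs no upper bound on the first solution and no expansion of the nonlinearity.

To my knowledge, Theorem 2, the explicit bound in (a), and the removal of boundary regularity are also new. Theorem 2 serves only to show that Theorem 1 cannot be upgraded to the literal (BV). It plays no part in the existence proof.

The variational framework is the classical one of [1, 7, 15]. Bubbles truncated by height appear, for another purpose, in [11]. Naito and Sato [12] found an analogous change of behaviour at $n=6$ for $-\Delta u+\kappa u=u^q+\lambda h(x)$ with $\kappa>0$.

### Notation and standard tools

Let $X=H_0^1(\Omega)$, with functions extended by zero, and put

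$$
[z]_s^2=\iint_{\mathbb R^{2n}}\frac{|z(x)-z(y)|^2}{|x-y|^{n+2s}}\,dx\,dy,\qquad \|z\|^2=\|\nabla z\|_2^2+\varepsilon[z]_s^2 .
$$

On $X$ we have $[z]_s\le C[z]_\sigma\le C'\|\nabla z\|_2$ for each fixed $\sigma\in[s,1)$. Let $\langle\cdot,\cdot\rangle$ be the scalar product of $\|\cdot\|$. The equation $Lz=h$ means that $\langle z,\phi\rangle=\int h\phi$ for all $\phi\in X$. The inequality $\langle z,z_+\rangle\ge\|z_+\|^2$ gives the *comparison principle*: if $z\in X$ and $Lz\le0$, then $z\le0$.

Let $S$ be the best constant in $S\|z\|_{2^*}^2\le\|\nabla z\|_2^2$, and set $\Sigma=S^{n/2}$. The Aubin–Talenti function

$$
V(x)=(n(n-2))^{\frac{n-2}4}(1+|x|^2)^{-\frac{n-2}2}
$$

satisfies $-\Delta V=V^q$ and $\int_{\mathbb R^n}V^{q+1}=\Sigma$.

For $I\in C^1(X)$, a $(PS)_\gamma$ sequence is one with $I(z_j)\to\gamma$ and $I'(z_j)\to0$. Besides Rellich's theorem and Ekeland's principle, we use two classical results.

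- **Brezis–Lieb lemma** [6]. If $y_j$ is bounded in $L^{2^*}$ and $y_j\to y$ a.e., then $\int|y_j|^{2^*}-\int|y_j-y|^{2^*}\to\int|y|^{2^*}$.
- **Mountain pass lemma** [7, Theorem 2.2]. Suppose that $I\ge\alpha$ on a sphere, and that $I<\alpha$ at one point inside it and one point outside it. Let $\gamma\ge\alpha$ be the infimum of $\max I$ over paths joining these two points. Then a $(PS)_\gamma$ sequence exists.

Throughout, $\lambda\le1$ and $\mu=\lambda^{1/(1-p)}$, so that $\lambda\mu^p=\mu\le\lambda$.

## 2. Proof of Theorem 1

In this section, constants depend only on $n,s,p,\Omega$.

### Step 1. A subsolution and the functional

Choose $\zeta\in C^\infty(\mathbb R^n)$ with $0\le\zeta\le1$ and $\{\zeta>0\}=\Omega$, for instance a rapidly convergent sum of bump functions. Fix an integer $k\ge1/(1-p)$. Convexity of $t\mapsto t^k$, applied to each part of $L$ (compare [8]), gives

$$
L(\zeta^k)\le k\zeta^{k-1}L\zeta\le C\zeta^{kp}.
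$$

Hence, for a small constant $a\in(0,1]$,

$$
\psi:=a\mu\zeta^k\in X\qquad\text{satisfies}\qquad L\psi\le\lambda\psi^p. \tag{1}
$$

Define $g(x,t)=f(\max\{t,\psi(x)\})$ and

$$
I(z)=\frac12\|z\|^2-\int_\Omega\int_0^{z(x)}g(x,t)\,dt\,dx .
$$

Since $\psi\le\lambda\le1$,

$$
0\le g(x,t)-t_+^q\le\lambda(2+|t|^p). \tag{2}
$$

In particular $I\in C^1(X)$. A critical point $z$ satisfies $Lz=g(x,z)\ge f(\psi)\ge L\psi$, so $z\ge\psi>0$ in $\Omega$. Thus **every critical point of $I$ solves (P)**.

### Step 2. Palais–Smale sequences

*Every $(PS)_\gamma$ sequence has a subsequence converging weakly to a critical point $z$ with*

$$
I(z)=\gamma\qquad\text{or}\qquad I(z)\le\gamma-\Sigma/n. \tag{3}
$$

Indeed, (2) gives

$$
I(z_j)-\tfrac1{2^*}I'(z_j)z_j\ge\tfrac1n\|z_j\|^2-C(1+\|z_j\|^{p+1}),
$$

so $(z_j)$ is bounded. Along a subsequence, $z_j\to z$ weakly in $X$, strongly in $L^2$ and a.e., and $\|z_j-z\|^2\to\ell$. The functions $g(x,z_j)$ are bounded in $L^{2^*/q}$ and converge a.e., hence weakly. Therefore $I'(z)=0$.

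The terms coming from $g(x,t)-t_+^q$ converge by (2), and $\|z_j\|^2-\|z\|^2\to\ell$. So $I'(z_j)z_j-I'(z)z\to0$ yields

$$
\int (z_j)_+^{2^*}-\int z_+^{2^*}\to\ell,\qquad\text{and hence}\qquad\gamma=I(z)+\ell/n .
$$

By the Brezis–Lieb lemma and Sobolev's inequality,

$$
\ell=\lim\int|(z_j)_+-z_+|^{2^*}\le(\ell/S)^{2^*/2}.
$$

Thus $\ell=0$ or $\ell\ge\Sigma$, which proves (3).

### Step 3. The first solution

By (2), $I(z)\ge\frac12\|z\|^2-C\|z\|^{2^*}-C\lambda$ for $\|z\|\le1$. Fix $\rho,\lambda_*\in(0,1)$ so that $I\ge\rho^2/4$ on the sphere $\|z\|=\rho$ whenever $\lambda<\lambda_*$. Let

$$
m=\inf_{\|z\|\le\rho}I(z)\le I(0)=0 .
$$

Ekeland's principle gives a $(PS)_m$ sequence in this ball. By Step 2, the closed ball contains a critical point $u$ with $I(u)\le m$. Hence $I(u)=m$ and $\|u\|<\rho$. By Step 1, $u\ge\psi$.

### Step 4. A path of low energy

Assume that $\overline{B_r}=\overline{B_r(0)}\subset\Omega$. Fix $T\ge1$ with $T^2/2-T^{2^*}/2^*\le-1$. Put $b=T^{-1}\min_{\overline{B_r}}\psi$, which is a positive constant times $\mu$. For $\tau>0$, define $\delta$ by $b\,\delta^{(n-2)/2}=\tau$, and set

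$$
U(x)=\delta^{-\frac{n-2}2}V(x/\delta),\qquad W=(U-b)_+=\delta^{-\frac{n-2}2}\big(V(x/\delta)-\tau\big)_+ .
$$

We require $\tau\le c_1\mu^2$, where $c_1\le1$ is a small constant.

Since $V\le C|x|^{2-n}$, the set $\{V>\tau\}$ lies in a ball of radius $C\tau^{-1/(n-2)}$. So $W$ is supported in $\{|x|\le C(\tau/b^2)^{1/(n-2)}\}\subset B_r$, and $W\in X$. Using $-\Delta U=U^q$ and rescaling, we get

$$
\begin{aligned}
A&:=\int|\nabla W|^2=\int U^qW=\Sigma-\int_{\mathbb R^n}V^q\min\{V,\tau\},\\
D&:=b^q\int W=\tau^q\int_{\mathbb R^n}(V-\tau)_+\le C\tau^{q-\frac2{n-2}}=C\tau^{\frac n{n-2}} .
\end{aligned}
$$

Since $V^q\in L^1$ and $\tau\min\{V,1\}\le\min\{V,\tau\}\le\tau$, we have $c\tau\le\Sigma-A\le C\tau$. In particular, $A\ge\Sigma/2$ if $c_1$ is small.

Let $0\le t\le T$. On $\{W>0\}$ we have $u\ge tb$ and $b+W=U$. Since $y\mapsto y^p$ is increasing and $y\mapsto y^q$ is convex, on this set

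$$
f(u+tW)-f(u)\ \ge\ (tb+tW)^q-(tb)^q\ =\ t^q(U^q-b^q).
$$

This is the key inequality. Because $u$ is a solution, it gives

$$
\frac d{dt}I(u+tW)=t\|W\|^2-\int\big(f(u+tW)-f(u)\big)W\le t\big(A+\varepsilon[W]_s^2\big)-t^q(A-D).
$$

Integrating,

$$
I(u+tW)\le m+A\Big(\frac{t^2}2-\frac{t^{2^*}}{2^*}\Big)+E,\qquad E:=T^{2^*}\big(\varepsilon[W]_s^2+D\big). \tag{4}
$$

We claim that $\tau$ can be chosen so that

$$
E<(\Sigma-A)/n. \tag{5}
$$

We have $\Sigma-A\ge c\tau$ and $D\le Cc_1^{2/(n-2)}\tau$. So, once $c_1$ is fixed small enough, it suffices to have $\varepsilon[W]_s^2\le c_2\tau$ for a suitable constant $c_2>0$.

*Case (a).* Take $\tau=c_1\mu^2$. Since $[W]_s^2\le CA\le C\Sigma$, the condition holds for $\varepsilon\le c_*\mu^2$ with $c_*$ small.

*Case (b).* Choose $\sigma\in[s,1)$ with $\frac{4-n}2<\sigma<\frac{6-n}4$. Then

$$
[V]_\sigma^2=C\int|\xi|^{2\sigma-4}\,|\widehat{V^q}(\xi)|^2\,d\xi<\infty,
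$$

because $V^q\in L^1\cap L^2$ and $-n<2\sigma-4<0$. Keep $\lambda$ fixed and let $\tau\to0$. Since $2-2\sigma>\frac{n-2}2$,

$$
[W]_s^2\le C[W]_\sigma^2\le C[U]_\sigma^2=C\delta^{2-2\sigma}[V]_\sigma^2=o(\tau).
$$

This proves (5) in both cases.

### Step 5. The second solution

The maximum of $t^2/2-t^{2^*}/2^*$ for $t\ge0$ is $1/n$. Hence (4), (5) and $A\ge\Sigma/2$ give

$$
\max_{0\le t\le T}I(u+tW)<m+\Sigma/n,\qquad I(u+TW)\le m-A+E<m .
$$

By the definition of $m$, the second inequality forces $\|u+TW\|>\rho$. The mountain pass lemma gives a $(PS)_\gamma$ sequence with $\rho^2/4\le\gamma<m+\Sigma/n$.

By (3), there is a critical point $v$ with either $I(v)=\gamma>m$ or $I(v)\le\gamma-\Sigma/n<m$. In both cases $v\ne u$, and by Step 1 both functions solve (P). ∎

## 3. Proof of Theorem 2

Let $\Omega$ be smooth and star-shaped about $0$, and let $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$. Fix $\varepsilon$. Constants $c,C$ may now depend on $\varepsilon$, but not on $\lambda$ or on the solution considered.

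In this section only, we use two published regularity results.

- **(R1)** A weak solution $z\in X$ of $Lz=g(x,z)$ with $|g(x,t)|\le C(1+|t|^q)$ is bounded [14, Theorem 1.1]. (A dilation normalizes the coefficient of $(-\Delta)^s$.)
- **(R2)** If $h\in L^\infty(\Omega)$, then $L^{-1}h\in C^1(\overline\Omega)$ and $\|L^{-1}h\|_{C^1(\overline\Omega)}\le C\|h\|_\infty$. If also $h\ge0$ and $h\not\equiv0$, then $\inf_\Omega (L^{-1}h)/d>0$ [3, Theorem 1.1 and Corollary 1.3].

So every solution of (P) lies in $C^1(\overline\Omega)$ and is comparable to $d$. The same is true of $e:=L^{-1}1$.

Put $\nu=\max\{q,2\}$. We shall show that the difference $w$ between any solution and the minimal one satisfies

$$
[w]_s^2\le C\lambda\int w^\nu\le C'\lambda[w]_s^2 .
$$

### Step 1. The minimal solution

Every solution $v$ lies above the function $\psi$ from (1). Indeed, the largest $t\in[0,1]$ with $t\psi\le v$ is positive. Then $Lv\ge\lambda t^p\psi^p\ge L(t^p\psi)$, so $v\ge t^p\psi$, which forces $t=1$.

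By comparison, the iterates $u_0=\psi$, $u_{j+1}=L^{-1}f(u_j)$ increase and stay below every solution. Fix $M\ge1$ with $2\|e\|_\infty M^p\le M$. For small $\lambda$, the bound $u_j\le M\mu$ implies $f(u_j)\le2M^p\mu$, and hence $u_{j+1}\le M\mu$. So the iterates converge to a solution $u$ lying below every solution.

Since $a^p\mu\zeta^{kp}\le Lu\le2M^p\mu$, (R2) gives

$$
u\ge c\mu e,\qquad\|u\|_{C^1(\overline\Omega)}\le C\mu. \tag{6}
$$

Let $v$ be any solution, and define the nonnegative quantities

$$
w=v-u,\qquad h=Lw=f(v)-f(u),\qquad N=v^q-u^q,\qquad K=\int N .
$$

Concavity gives $0\le v^p-u^p\le pu^{p-1}w$, and convexity gives $0\le qu^{q-1}w\le N$. Therefore

$$
h\le p\lambda u^{p-1}w+N,\qquad|h-f'(u)w|\le p\lambda u^{p-1}w+N. \tag{7}
$$

### Step 2. Terms linear in $w$

We show that, for small $\lambda$,

$$
\lambda\int u^{p-1}|\nabla u|\,w\le C\mu K,\qquad\int w+K\le C\int w^\nu. \tag{8}
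$$

Let $\theta=\frac{1+p}2$ and $\beta(t)=(t+\eta)^\theta-\eta^\theta$, where $\eta>0$. Since $\beta$ is concave and $w\ge0$,

$$
\big(\beta(u(x))-\beta(u(y))\big)\big(w(x)-w(y)\big)\ge\big(u(x)-u(y)\big)\big(\beta'(u(x))w(x)-\beta'(u(y))w(y)\big).
$$

Together with the chain rule for the local part, this gives

$$
\int h\,\beta(u)=\langle w,\beta(u)\rangle\ge\langle u,\beta'(u)w\rangle-\int\beta''(u)|\nabla u|^2w .
$$

Use $Lu\ge\lambda u^p$, let $\eta\to0$ by Fatou's lemma, and then apply (6) and (7):

$$
\theta\lambda\int u^{p+\theta-1}w+\theta(1-\theta)\int u^{\theta-2}|\nabla u|^2w\le\int hu^\theta\le p\lambda\int u^{p+\theta-1}w+C\mu^\theta K .
$$

The middle integral is finite and $\theta>p$. Hence

$$
\lambda\int u^{p+\theta-1}w+\int u^{\theta-2}|\nabla u|^2w\le C\mu^\theta K. \tag{9}
$$

Since $\lambda^{1/2}\mu^\theta=\mu$, the Cauchy–Schwarz inequality and (9) give the first bound in (8).

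By (6) and (9), also $\lambda\int u^pw\le C\mu K$. Therefore, by (6) and (7),

$$
\int w=\int eh\le\frac C\mu\int uh\le CK .
$$

Finally, let $\eta\in(0,1)$, and take $\lambda$ so small that $u\le\eta$. Considering $\{w\le\eta\}$ and $\{w>\eta\}$ separately, we get

$$
N\le qv^{q-1}w\le q(2\eta)^{q-1}w+C_\eta w^\nu .
$$

Integrate, and fix $\eta$ small enough to absorb the first term by means of $\int w\le CK$. This proves the second bound in (8).

### Step 3. A Pohozaev inequality for $w$

We apply the dilation argument of Ros-Oton and Serra [13] to the difference $w$. For $t\ge1$, star-shapedness gives $w(t\,\cdot)\in X$. By the Cauchy–Schwarz inequality and scaling,

$$
\int h(x)\,w(tx)\,dx\le t^{1-n/2}\|\nabla w\|_2^2+\varepsilon t^{s-n/2}[w]_s^2,
$$

with equality at $t=1$. Since $w$ is Lipschitz, we may take right derivatives at $t=1$:

$$
\varepsilon(1-s)[w]_s^2\le-\int h\,x\cdot\nabla w-\frac{n-2}2\int hw. \tag{10}
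$$

Let $F(t)=\int_0^tf$ and $H=F(v)-F(u)-f(u)w$. Then $H=0$ on $\partial\Omega$, and

$$
\nabla H=h\nabla w+(h-f'(u)w)\nabla u .
$$

This gradient is bounded, because $w/u$ is bounded. Hence $\int x\cdot\nabla H=-n\int H$. Moreover,

$$
\int hw=\|v\|^2-\|u\|^2-2\langle u,w\rangle=\int\big(f(v)v-f(u)u-2f(u)w\big).
$$

The critical power cancels in $nF(t)-\frac{n-2}2tf(t)=\kappa\lambda t^{p+1}$, where $\kappa=\frac n{p+1}-\frac{n-2}2$. Thus (10) becomes

$$
\varepsilon(1-s)[w]_s^2\le\kappa\lambda\int(v^{p+1}-u^{p+1})-2\int f(u)w+\int(h-f'(u)w)\,x\cdot\nabla u .
$$

In the first term, $v^{p+1}-u^{p+1}\le C(w+w^\nu)$. The second term is nonpositive. The third is at most $C\mu K$, by (6), (7) and (8). Using (8) again, together with $\mu\le\lambda$, we obtain

$$
[w]_s^2\le C\lambda\int w^\nu. \tag{11}
$$

### Step 4. The role of $n+4s\ge6$

It remains to prove that

$$
\int w^\nu\le C[w]_s^2. \tag{12}
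$$

Since $\Omega$ is smooth, $\int_{\mathbb R^n\setminus\Omega}|x-y|^{-n-2s}dy\ge c\,d(x)^{-2s}$ for $x\in\Omega$. As $w$ vanishes outside $\Omega$,

$$
\int w^2\le C\int_\Omega w^2d^{-2s}\le C[w]_s^2. \tag{13}
$$

If $n\ge6$, then $\nu=2$ and (12) follows.

Let $n\le5$, so that $\nu=q>2$, and put $P=v^{q-1}$. For $\phi\in C_c^\infty(\Omega)$ we have the elementary Picone inequalities

$$
\nabla v\cdot\nabla\frac{\phi^2}v\le|\nabla\phi|^2,\qquad\big(v(x)-v(y)\big)\Big(\frac{\phi^2}v(x)-\frac{\phi^2}v(y)\Big)\le\big(\phi(x)-\phi(y)\big)^2,
$$

where $\phi^2/v$ is extended by zero. Testing $Lv\ge Pv$ with $\phi^2/v$ and using density, we get

$$
\int P\phi^2\le\|\phi\|^2\le C\|\nabla\phi\|_2^2\qquad\text{for all }\phi\in X. \tag{14}
$$

The constant does not depend on $v$.

We now interpolate (14) with the $L^2$ norm. For $t>0$, let $j_t$ be a standard mollifier supported in $B_t$, and set

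$$
\phi_t=\min\{1,d/t\}\,(j_t*w)\in X,\qquad\omega(t)=t^{-n}\int_{|y|<t}\|w(\cdot-y)-w\|_2^2\,dy .
$$

Since $\int j_t=1$ and $\int\nabla j_t=0$,

$$
\|w-j_t*w\|_2^2+t^2\|\nabla(j_t*w)\|_2^2\le C\omega(t).
$$

The factor $\min\{1,d/t\}$ equals $1$ on $\{d\ge t\}$, and its gradient is bounded by $1/t$. So (14) gives

$$
\int_{\{P>t^{-2}\}}w^2\le2\|w-\phi_t\|_2^2+2t^2\int P\phi_t^2\le C\omega(t)+C\int_{\{d<t\}}w^2 .
$$

Integrate against $t^{-1-2s}dt$ over $(0,\infty)$. Fubini's theorem and (13) yield

$$
\int P^sw^2\le C[w]_s^2+C\int_\Omega w^2d^{-2s}\le C[w]_s^2 .
$$

The hypothesis $n+4s\ge6$ says exactly that $\frac{q-2}{q-1}=\frac{6-n}4\le s$. Therefore

$$
w^q\le v^{q-2}w^2=P^{(6-n)/4}w^2\le(1+P^s)w^2,
$$

and (12) follows.

By (11) and (12), $[w]_s^2\le C\lambda[w]_s^2$, with $C$ independent of $\lambda$ and $v$. For small $\lambda$ this forces $w=0$, that is, $v=u$. ∎

## References

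1. A. Ambrosetti, H. Brezis, G. Cerami, *Combined effects of concave and convex nonlinearities in some elliptic problems*, J. Funct. Anal. 122 (1994), 519–543.
2. D. Amundsen, A. Moameni, R. Y. Temgoua, *Mixed local and nonlocal supercritical Dirichlet problems*, Commun. Pure Appl. Anal. 22 (2023), 3139–3164.
3. C. A. Antonini, M. Cozzi, *Global gradient regularity and a Hopf lemma for quasilinear operators of mixed local-nonlocal type*, J. Differential Equations (2025); arXiv:2308.06075.
4. M. Bhakta, N. Biswas, P. Das, *Quasilinear problems with mixed local-nonlocal operator and concave-critical nonlinearities: Multiplicity of positive solutions*, arXiv:2504.15000.
5. S. Biagi, E. Vecchi, *On the existence of a second positive solution to mixed local-nonlocal concave-convex critical problems*, Nonlinear Anal. 256 (2025), 113795. Statements and numbering are quoted from arXiv:2403.18424.
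6. H. Brezis, E. Lieb, *A relation between pointwise convergence of functions and convergence of functionals*, Proc. Amer. Math. Soc. 88 (1983), 486–490.
7. H. Brezis, L. Nirenberg, *Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents*, Comm. Pure Appl. Math. 36 (1983), 437–477.
8. A. Córdoba, D. Córdoba, *A pointwise estimate for fractionary derivatives with applications to partial differential equations*, Proc. Natl. Acad. Sci. USA 100 (2003), 15316–15317.
9. R. Dhanya, J. Giacomoni, R. Jana, *Multiplicity results for mixed local-nonlocal equations with indefinite concave-convex type nonlinearity*, preprint, 2025.
10. R. Dhanya, S. Pramanik, *Global multiplicity and comparison principles for singular problems driven by mixed local-nonlocal operators*, arXiv:2602.11889.
11. S. Mosconi, K. Perera, M. Squassina, Y. Yang, *The Brezis–Nirenberg problem for the fractional $p$-Laplacian*, Calc. Var. Partial Differential Equations 55 (2016), Art. 105.
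12. Y. Naito, T. Sato, *Non-homogeneous semilinear elliptic equations involving critical Sobolev exponent*, Ann. Mat. Pura Appl. 191 (2012), 25–51.
13. X. Ros-Oton, J. Serra, *Nonexistence results for nonlocal equations with critical and supercritical nonlinearities*, Comm. Partial Differential Equations 40 (2015), 115–133.
14. X. Su, E. Valdinoci, Y. Wei, J. Zhang, *On some regularity properties of mixed local and nonlocal elliptic equations*, J. Differential Equations (2025); arXiv:2411.09930.
15. G. Tarantello, *On nonhomogeneous elliptic equations involving critical Sobolev exponent*, Ann. Inst. H. Poincaré Anal. Non Linéaire 9 (1992), 281–304.
16. V. M. Tripathi, *Multiplicity result for mixed local and nonlocal Kirchhoff problem involving critical growth*, arXiv:2411.17169.
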